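\documentclass[12pt]{article}

\usepackage[margin=1.20in]{geometry}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[hidelinks]{hyperref}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Sn}{\mathbb{S}^{n-1}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\ud}{\,\mathrm{d}}
\newcommand{\eps}{\varepsilon}

\begin{document}

\title{\textbf{A J\"orgens--Calabi--Pogorelov theorem for Monge-Amp\`ere obstacle problems with general nonlinearity}}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study entire solutions of the Monge-Amp\`ere obstacle problem
\[
\det D^2v=f(v)\chi_{\{v>0\}},\quad v\ge0\text{ convex in }\R^n,
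\]
where $f$ is positive, locally H\"older continuous and integrable near $0$. No growth, monotonicity or doubling condition is imposed. We prove that every solution is either globally Lipschitz or a function of a quadratic polynomial.

More precisely, unbounded level sets are always paraboloids. Bounded level sets are ellipsoids if $\int^\infty s^{n-1}f(s)\ud s=\infty$. If this integral is finite, then every convex body occurs, up to an affine map, as the asymptotic shape of the level sets of a solution. The main new tool is a sharp pointwise estimate of Modica type.
\end{abstract}

\section{Introduction}

Let $n\ge2$. By the theorem of J\"orgens \cite{J54}, Calabi \cite{Cal} and Pogorelov \cite{Pog}, every convex solution of $\det D^2u=1$ in $\R^n$ is a quadratic polynomial. Classification theorems of this kind identify the blow-up limits of local solutions, and much of the regularity theory rests on them.

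Savin \cite{Sav} introduced an obstacle problem for this equation. Motivated by the $L_p$ Minkowski problem, Jin, Tu and Xiong \cite{JTX1,JTX2} considered its extension
\begin{equation}\label{eq:power}
\det D^2v=v^q\chi_{\{v>0\}},\quad v\ge0\text{ convex},\qquad 0\le q<n.
\end{equation}
For a local solution, the boundary of the coincidence set $K=\{v=0\}$ may contain singular flat pieces of any dimension less than $\frac{n+q}2$, which extend to the boundary of the domain \cite{JTX2}. Entire solutions are much more rigid. If $K$ is unbounded, it is a paraboloid \cite{JTX1}. If $K$ is bounded, then $v$ is radial after an affine change of variables. For $q=0$ and $|K|>0$, the latter is due to J\"orgens \cite{J55} and Jin--Xiong \cite{JX}. For $0<q<n$, it was recently proved by Mooney--Sen \cite{MS} in the plane and by Jin--Mooney--Sen--Tu--Xiong \cite{JMSTX} in all dimensions, by means of an affine invariant monotonicity formula.

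This formula holds for general right-hand sides $f(v)$, and it is noted in \cite{JMSTX} that it gives rigidity for some of them. However, it applies only to bounded sublevel sets. Its use at infinity also requires compactness, which in \cite{JMSTX} comes from section estimates for the power $v^q$. Likewise, the proof in \cite{JTX1} relies on Pogorelov and Schauder estimates for \eqref{eq:power}. Rigidity cannot hold without exception: the toric K\"ahler--Einstein equation $\det D^2v=e^{-v}$ has many entire solutions whose level sets are not quadrics \cite{BB}; see also \cite{Kla} for negative powers.

In this paper, we determine exactly when rigidity holds for
\begin{equation}\label{eq:main}
\det D^2v=f(v)\chi_{\{v>0\}}\quad\text{in }\R^n,\qquad v\ge0\text{ convex}.
\end{equation}
Our standing assumption is that
\begin{equation}\label{eq:f}
f:(0,\infty)\to(0,\infty)\text{ is locally H\"older continuous, and }\int_0^1f(s)\ud s<\infty.
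\end{equation}
By a solution we mean a nonnegative convex function $v\in C^1(\R^n)$, $v\not\equiv0$, that satisfies the equation in $\{v>0\}$ in the Aleksandrov sense. The requirement $v\in C^1$ expresses the usual free boundary condition $Dv=0$ on $\partial K$. For entire solutions of \eqref{eq:power} it is automatic by \cite{JTX1}. The set $K$ may be empty. We write
\[
K_s=\{v\le s\},\qquad F(s)=\int_0^sf(t)\ud t,\qquad \Psi(s)=\int_1^s\big((n+1)F(t)\big)^{-\frac1{n+1}}\ud t .
\]
By convexity, the sets $K_s$ with $s>\inf v$ are either all bounded or all unbounded.

\begin{Theorem}[Classification]\label{thm:main}
Let $f$ satisfy \eqref{eq:f}, and let $v$ be a solution of \eqref{eq:main}.
\begin{itemize}
\item[(i)] If the sublevel sets of $v$ are unbounded, then after a unimodular affine transformation,
\[
\Psi(v(x))=\tfrac12|x'|^2-x_n\quad\text{in }\{v>0\},\qquad x=(x',x_n).
\]
\item[(ii)] If they are bounded and
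\begin{equation}\label{eq:div}
\int_1^\infty s^{n-1}f(s)\ud s=\infty,
\end{equation}
then $v$ is radial after a unimodular affine transformation.
\item[(iii)] If they are bounded and \eqref{eq:div} fails, then $v$ is globally Lipschitz.
\end{itemize}
\end{Theorem}

Condition \eqref{eq:div} is also necessary for rigidity. When it fails, the asymptotic shape is arbitrary.

\begin{Theorem}\label{thm:flex}
Let $f$ satisfy \eqref{eq:f}, and suppose that \eqref{eq:div} fails. For every convex body $E\subset\R^n$, there is a positive solution of \eqref{eq:main} such that $s^{-1}K_s$ converges, as $s\to\infty$, to the image of $E$ under an invertible affine map.
\end{Theorem}

Parts (i) and (ii) of Theorem \ref{thm:main} both rest on the following estimate. We call $\Psi(v)$ the pressure.

\begin{Theorem}[Convexity of the pressure]\label{thm:modica}
Let $f$ satisfy \eqref{eq:f}, and let $v$ be a solution of \eqref{eq:main}. Then $\Psi(\infty)=\infty$, and
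\begin{equation}\label{eq:modica}
\kappa\,|Dv|^{n+1}\le(n+1)F(v)\quad\text{in }\{v>\inf v\},
\end{equation}
where $\kappa$ is the Gauss curvature of the level sets of $v$. Equivalently, $D^2\Psi(v)\ge0$ there.
\end{Theorem}

Equality holds in \eqref{eq:modica} for the solution in Theorem \ref{thm:main} (i). The estimate is a Monge-Amp\`ere counterpart of Modica's bound $|Du|^2\le2F(u)$ for $\Delta u=F'(u)$ \cite{Mod}. A maximum principle involving its left-hand side was found by Chen--Ma--Shi \cite{CMS} for $f\equiv1$. The condition $\Psi(\infty)=\infty$ is the Keller--Osserman condition; see \cite{JB} for monotone $f$.

\begin{Remark}
The theorems have the following consequences.
\begin{itemize}
\item Under \eqref{eq:div}, the coincidence set is empty, a point, an ellipsoid or a paraboloid.
\item The classifications in \cite{JTX1,MS,JMSTX} correspond to $f(s)=s^q$ with $0\le q<n$. At the critical exponent $q=n$, we find that every solution is, up to a unimodular affine transformation, radial or equal to $\exp(\frac12|x'|^2-x_n)$.
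\item Infinitely degenerate nonlinearities such as $e^{-1/s}$ are included, as are those that oscillate between different powers.
\item For $f(s)=(1+s)^{q}$, all solutions have quadric level sets if and only if $q\ge-n$.
\end{itemize}
We do not treat solutions that are unbounded from below.
\end{Remark}

We prove Theorem \ref{thm:modica} by adapting the convex envelope method of Alvarez--Lasry--Lions \cite{ALL}. After a suitable reparametrization of the levels, the sign of the Hessian determinant is decided by an operator that does not involve $f$. This makes up for the lack of a comparison principle. With the pressure as a time variable, the level sets then behave like an ancient solution of the affine normal flow, and \eqref{eq:modica} plays the role of the Harnack inequality of Chow \cite{Chow} and Andrews \cite{And}. Ancient solutions of that flow were classified by Loftin--Tsui \cite{LT}. For unbounded level sets, we show that their speed is constant, using a maximum principle modeled on Tso's estimate \cite{Tso}. For bounded level sets, we combine \eqref{eq:modica} with the monotonicity formula of \cite{MS,JMSTX}.

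Section \ref{sec:pressure} contains preliminaries and the proof of Theorem \ref{thm:modica}. Theorem \ref{thm:main} (i) is proved in Section \ref{sec:unbounded}. In Section \ref{sec:bounded}, we prove the remaining parts of Theorem \ref{thm:main} and construct the examples of Theorem \ref{thm:flex}.

\section{Level sets and convexity of the pressure}\label{sec:pressure}

Throughout, $m=n-1$. We freely use John's lemma, the J\"orgens--Calabi--Pogorelov theorem, and the existence, comparison and stability theorems for Aleksandrov solutions with prescribed right-hand side \cite{Fig}. We also need the following classical results.

\begin{Lemma}[See \cite{C1,C2,Fig}]\label{lem:MA}
Let $u$ be a convex solution of $\det D^2u=b(x)$ in an open convex set $O\subset\R^d$.
\begin{itemize}
\item[(a)] If $b\ge\lambda>0$, then $\lambda|O|^2\le C(d)(\operatorname{osc}_Ou)^d$.
\item[(b)] If $O$ is bounded and $u=0$ on $\partial O$, then
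\[
|u(x)|^d\le C(d)(\operatorname{diam}O)^{d-1}\operatorname{dist}(x,\partial O)\int_Ob .
\]
\item[(c)] Let $0<\lambda\le b\le\Lambda$. The set where $u$ agrees with a supporting affine function is a single point or has no extreme point in $O$. If $u$ is strictly convex and $b\in C^\alpha$, $0<\alpha<1$, then $u\in C^{2,\alpha}_{loc}(O)$.
\end{itemize}
\end{Lemma}

For a convex body $E$, let $h_E$ be its support function and $S_E$ its surface area measure. If $\partial E$ is smooth with positive curvature, then $\mathrm dS_E=\rho_E\ud\theta$, where $\rho_E=\det(\nabla^2h_E+h_EI)$ on $\Sn$. For an ellipsoid centered at $0$,
\begin{equation}\label{eq:ellipsoid}
\rho_E\,h_E^{n+1}=(|E|/|B_1|)^2 .
\end{equation}

\begin{Lemma}[See \cite{Pet} and Section 10.5 in \cite{Sch}]\label{lem:affine}
Let $c_n=n^{n+1}|B_1|^2$.
\begin{itemize}
\item[(a)] If $\partial E$ is smooth with positive curvature, then $\big(\int_{\Sn}\rho_E^{n/(n+1)}\big)^{n+1}\le c_n|E|^{m}$, with equality only for ellipsoids.
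\item[(b)] If $h_E>0$ and $h_E^{n+1}\ud S_E$ is a constant multiple of $\mathrm d\theta$, then $E$ is an ellipsoid centered at $0$.
\end{itemize}
\end{Lemma}

\subsection{The equation for the level sets}\label{sec:level}

Let $v$ be a solution of \eqref{eq:main}. If $\inf v=a>0$, we replace $v$ by $v-a$ and $f$ by $f(\cdot+a)$. This preserves \eqref{eq:f}, does not affect \eqref{eq:div} or the condition $\Psi(\infty)=\infty$, and strengthens \eqref{eq:modica}. So we assume that $\inf v=0$.

The graph of $v$ contains no line, since otherwise the Monge-Amp\`ere measure would vanish. At a point of $\{v>0\}$ we have $Dv\ne0$, so the contact set of the tangent plane does not meet $K$. It has an extreme point, and hence it is a single point by Lemma \ref{lem:MA} (c). Thus $v$ is locally $C^{2,\alpha}$ in $\{v>0\}$, with $D^2v>0$.

The sets $K_s$, $s>0$, have a common recession cone $\cR$, which contains no line. Let
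\[
\cC=\{\xi\ne0:\ \xi\cdot e<0\text{ for all }e\in\cR\setminus\{0\}\}.
\]
The Gauss map of $\partial K_s$ is a diffeomorphism onto $\cC\cap\Sn$. For $\xi\in\cC$, let $h(\xi,s)$ be the support function of $K_s$, and let $w=h_s$. Let $\rho=1/\kappa$, regarded as a function of the normal and extended with homogeneity $-(n+1)$. For unit $\xi=\theta$ we have $w=1/|Dv|$. In the coordinates $(\theta,s)$, the volume elements of $x$ and of $Dv=\theta/w$ are $w\rho\ud\theta\ud s$ and $-w^{-n-1}w_s\ud\theta\ud s$. The equation therefore becomes
\begin{equation}\label{eq:support}
w_s=-f(s)\,\rho\,w^{n+2}.
\end{equation}

In the chart $\xi=(p,-1)$, $p\in\R^m$, we write $\phi(p,s)=h((p,-1),s)$. Then $\rho=\det D_p^2\phi$, and \eqref{eq:support} is an elliptic equation for $\phi\in C^{2,\alpha}_{loc}$ that is invariant under translations in $p$. By difference quotients and Schauder estimates, all $p$-derivatives of $\phi$ are locally $C^{2,\alpha}$ in $(p,s)$. This justifies the computations below, in which $f$ is never differentiated.

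\subsection{Proof of Theorem \ref{thm:modica}}

Define
\[
\G[g]=\operatorname{cof}(D^2g)[Dg,Dg]=|Dg|^2\det\big(D^2g|_{Dg^\perp}\big),
\]
so that $\G[v]=\kappa|Dv|^{n+1}$. Suppose that functions $\psi$, $N>0$ and $r\ge0$ of the variable $s$ satisfy
\begin{equation}\label{eq:clock}
\psi'=N^{-\frac1{n+1}},\qquad N'=(n+1)r^mf .
\end{equation}
For $g=\psi(v)$ we have $D^2g=\psi'\big(D^2v-r^mfN^{-1}Dv\otimes Dv\big)$ in $\{v>0\}$. Hence
\[
\G[g]=\G[v]/N,\qquad \det D^2g=(\psi')^nf\,\big(1-r^m\G[g]\big).
\]
Since $D^2g$ is positive definite on $Dg^\perp$, it follows that
\begin{equation}\label{eq:sign}
D^2g\ge0\iff r^m\G[g]\le1,\qquad\quad D^2g>0\iff r^m\G[g]<1 .
\end{equation}

\begin{proof}[Proof of Theorem \ref{thm:modica}]
{\bf Step 1: $\Psi(\infty)=\infty$.} Suppose not, and take $r=1$ and $N=1+(n+1)F$. Then $g$ is bounded and does not attain its supremum. So $g-\eps|x|$ has a maximum point $x_\eps$, with $|x_\eps|\to\infty$ and $v(x_\eps)\to\infty$ as $\eps\to0$. At this point $D^2g\le\eps D^2|x|$, so $D^2g$ is not positive definite. By \eqref{eq:sign}, $1\le\G[g]\le\eps^{n+1}|x_\eps|^{-m}$, which is false for small $\eps$.

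\medskip
{\bf Step 2: A modified pressure.} For $\delta>0$, solve \eqref{eq:clock} with
\[
r=-\delta\psi,\qquad\psi(0)=-1/\delta,\qquad N(0)=\delta .
\]
While $\psi<0$, we have $\delta\le N\le\delta+(n+1)F$. By Step 1, $\psi$ reaches $0$ at a finite level $S$. On $[0,S]$, it is $C^1$ and bi-Lipschitz. We claim that $g=\psi(v)$ is convex in $K_S$. Given the claim, \eqref{eq:sign} yields $r^m\G[v]\le\delta+(n+1)F(v)$ in $\{0<v<S\}$. Since $r(s)\ge1-\delta^{n/(n+1)}s$, we obtain \eqref{eq:modica} as $\delta\to0$. Its equivalence with $D^2\Psi(v)\ge0$ is \eqref{eq:sign} with $r=1$.

Let $g_*$ be the convex envelope of $g$ in $K_S$. We have $-1/\delta\le g_*\le g\le0$ and $g_*\ge(\max\psi')(v-S)$. Thus $g_*$ is continuous and vanishes on $\partial K_S$. As $K_S$ contains no line, there is an affine function $\ell$ with $\ell(x)\ge|x|$ on $K_S$. Every $x\in K_S$ has a representation as a finite convex combination
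\begin{equation}\label{eq:rep}
x=\sum t_ix_i,\qquad g_*(x)=\sum t_ig(x_i),\qquad x_i\in K_S,\quad t_i>0 .
\end{equation}
Indeed, take a minimizing sequence of combinations of $n+2$ points. Since $t_i|x_i|\le\ell(x)$ and $g$ is bounded, the terms with $t_i\to0$ contribute only a vector of $\cR$ in the limit. Adding this vector to each remaining point does not increase $g$.

If the claim fails, then $\sup(g-\lambda g_*)=2\beta>0$ for some $\lambda\in(0,1)$. For small $\eta>0$, the function $g-\lambda g_*-\eta\ell$ attains a maximum larger than $\beta$ at an interior point $x$ of $K_S$. The maximum tends to $2\beta$, so
\begin{equation}\label{eq:pen}
\eta\,\ell(x)\to0\quad\text{as }\eta\to0 .
\end{equation}
Put $\bar g=g_*(x)$. Then $g(x)-\bar g\ge\beta$, and in particular $v(x)>0$.

\medskip
{\bf Step 3: A degenerate upper bound for $g_*$.} Take the representation \eqref{eq:rep} and write $g_i=g(x_i)$. Let $L$ be a supporting affine function of $g_*$ at $x$, with slope $p$. Then $L\le g$, with equality at each $x_i$. Set
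\[
e=\sum t_i(g_i-\bar g)x_i,\qquad\text{so that}\qquad p\cdot e=\sum t_i(g_i-\bar g)^2 .
\]
By the convexity of $v$,
\[
\psi^{-1}(\bar g+\beta)\le v(x)\le\sum t_i\psi^{-1}(g_i)\le\psi^{-1}(\bar g)+C(p\cdot e)^{1/2}.
\]
Consequently, with $c$ independent of $\eta$,
\begin{equation}\label{eq:e}
p\cdot e\ge c>0,\qquad|D\ell\cdot e|=\Big|\sum t_i(g_i-\bar g)\ell(x_i)\Big|\le\ell(x)/\delta .
\end{equation}

Let $I$ be the set of indices with $g_i<0$. It is nonempty since $\bar g<0$. For $i\in I$, the point $x_i$ is interior and $Dg(x_i)=p\neq0$. Hence $v(x_i)>0$ and $D^2g(x_i)\ge0$. By \eqref{eq:sign}, the positive matrices $A_i=D^2g(x_i)|_{p^\perp}$ satisfy $(\det A_i^{-1})^{1/m}\ge\delta|g_i|\,|p|^{2/m}$. Define $A$ by $A^{-1}=\sum_{i\in I}t_iA_i^{-1}$. Minkowski's determinant inequality gives
\begin{equation}\label{eq:A}
(\delta|\bar g|)^m|p|^2\det A\le1 .
\end{equation}

For small $\zeta\in p^\perp$ and $\mu\in\R$, replace $x_i$ by $x_i+A_i^{-1}A\zeta$ for $i\in I$, and replace every weight $t_i$ by $t_i(1+\mu(g_i-\bar g))$. The new barycenter is $y=x+\zeta+\mu e+O(|\mu||\zeta|)$, and
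\[
(g_*-L)(y)\le\tfrac12A[\zeta,\zeta]+o(|\zeta|^2+\mu^2).
\]
The map $(\zeta,\mu)\mapsto y$ is a local diffeomorphism because $p\cdot e\ne0$. Thus
\[
(g_*-L)(y)\le\tfrac12B[y-x,y-x]+o(|y-x|^2),
\]
where $B$ is the symmetric matrix with $B|_{p^\perp}=A$ and $Be=0$.

\medskip
{\bf Step 4: Conclusion.} By the maximality of $x$,
\[
z:=Dg(x)=\lambda p+\eta D\ell,\qquad D^2g(x)\le\lambda B .
\]
So $D^2g(x)$ is not positive definite. Note that $\operatorname{cof}B$ is a multiple of $e\otimes e$, that $\operatorname{cof}B[p,p]=|p|^2\det A$, and that $|g(x)|\le|\bar g|$. By \eqref{eq:sign} and \eqref{eq:A},
\[
1\le(\delta|g(x)|)^m\G[g](x)\le\lambda^m(\delta|\bar g|)^m\operatorname{cof}B[z,z]\le\lambda^m\Big(\frac{z\cdot e}{p\cdot e}\Big)^2 .
\]
By \eqref{eq:pen} and \eqref{eq:e}, the right-hand side tends to $\lambda^{n+1}<1$ as $\eta\to0$. This contradiction proves the claim.
\end{proof}

We shall often label the levels by $\tau=\Psi(s)$, and then we write $K^\tau=K_s$. Thus $\tau=0$ corresponds to $s=1$, and all $\tau\ge0$ occur. The \emph{speed} of the level sets is
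\[
\Theta=\partial_\tau h=\big((n+1)F\big)^{\frac1{n+1}}w .
\]
By \eqref{eq:support}, $\partial_s\log\Theta=\frac{f}{(n+1)F}(1-\rho\,\Theta^{n+1})$. Hence Theorem \ref{thm:modica} says that
\begin{equation}\label{eq:harnack}
\rho\,\Theta^{n+1}\ge1,\qquad\text{and $h$ is concave in $\tau$.}
\end{equation}
In particular, if $0\in K_1$, then
\begin{equation}\label{eq:speed}
\Theta\le h/\tau\quad\text{and}\quad\rho\ge(\tau/h)^{n+1}\qquad\text{for }\tau>0 .
\end{equation}

\section{Solutions with unbounded sublevel sets}\label{sec:unbounded}

In this section $\cR\ne\{0\}$. After a rotation, $e_n\in\cR$. The chart $\xi=(p,-1)$ then covers all directions in $\cC$, and $p$ ranges over an open convex set $\cP\subset\R^m$. We show first that $\Theta$ is bounded in a suitable chart, and then that it is constant.

\subsection{A maximum principle for the speed}

We begin with the behavior of the speed near $\partial\cC$.

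\begin{Lemma}\label{lem:boundary}
Let $0<s_0<S$ and $x_0\in\operatorname{int}K_S$, and put $H(\xi)=h(\xi,S)-\xi\cdot x_0$. As $\xi/|\xi|\to\partial\cC$, we have $\Theta(\xi,s)=o(H)$ and $h(\xi,S)-h(\xi,s)=o(H)$, uniformly for $s\in[s_0,S]$.
\end{Lemma}

\begin{proof}
Let $|\xi|=1$ and $b=h(\xi,S)-h(\xi,s_0/2)$. Since $h$ is concave in $s$, we have $w\le2b/s_0$ on $[s_0,S]$. So it suffices to prove that $\eps:=\min\{1,b/(2H)\}\to0$.

Fix a ball $B\subset K_S$ centered at $x_0$. Let $X\in\partial K_S$ be the point with normal $\xi$, so that $|X|\to\infty$. The convex set $X+\eps(\operatorname{conv}(\{X\}\cup B)-X)$ lies in $K_S\cap\{x\cdot\xi\ge h(\xi,s_0/2)\}$, where $s_0/2\le v\le S$. Its volume is at least $c\,\eps^n|X-x_0|$, and it is bounded by Lemma \ref{lem:MA} (a). Hence $\eps\to0$.
\end{proof}

The next lemma uses no information about $v$ near the free boundary.

\begin{Lemma}\label{lem:max}
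Let $0<\beta\le\frac12$, let $s_0>0$ satisfy $F(s_0)\le\frac\beta4F(1)$, and let $t$ be sufficiently large depending on $n,f,s_0$. Define $S$ by $\Psi(S)-\Psi(s_0)=t$. Suppose that $a>0$, that $U\subset\cP$ is open and convex, and that $k\in C^2(U)$ is convex and satisfies:
\begin{itemize}
\item[(a)] $(a+2t)\Theta-\phi+k<0$ for all $s\in[s_0,S]$ and all $p$ outside a compact subset of $U$;
\item[(b)] in $U$, we have $k<\phi(\cdot,S)$ and
\[
\det D^2k\cdot\Big(\frac{\phi(\cdot,S)-k}{a+2t}\Big)^{n+1}>\Big(1+2\beta+\frac{\beta a}t\Big)^m .
\]
\end{itemize}
Then
\begin{equation}\label{eq:maxconc}
a\,\gamma_t(s)\,\Theta\le\phi-k\quad\text{in }U\times[s_0,S],
\end{equation}
where $\gamma_t$ is independent of $a,U,k$, and $\gamma_t(s)\to\big(1-F(s_0)/F(s)\big)^{\frac1{n+1}}$ as $t\to\infty$.
\end{Lemma}

\begin{proof}
On $[s_0,S]$, define
\[
r=1-\frac\beta t\big(\Psi-\Psi(s_0)\big),\qquad N=(n+1)\int_{s_0}^sr^mf,\qquad\sigma=\int_{s_0}^sN^{-\frac1{n+1}} .
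\]
Let $\gamma_t=\big(N/((n+1)F)\big)^{1/(n+1)}\le1$, which has the stated limit, and put $\vartheta=\partial_\sigma\phi=\gamma_t\Theta$. Then $|\partial_\sigma r|\le\beta/t$. Since $r\ge\frac12$, we have $\sigma(1)\le C(n,f,s_0)$, and $N\ge2^{-n}(n+1)F$ for $s\ge1$. Hence $\sigma(S)\le2t$ for large $t$. By \eqref{eq:support},
\[
\partial_s\log\vartheta=\frac{r^mf}N(1-J),\qquad\text{where }J=\frac{\rho\,\vartheta^{n+1}}{r^m}.
\]

At $s=s_0$ we have $J=0$. For large $t$, we have $r-r(S)\ge\beta/2$ on $[s_0,1]$, so
\[
\frac{N(S)}{(n+1)r(S)^m}\ge F(S)-F(s_0)+\frac\beta2\big(F(1)-F(s_0)\big)>F(S).
\]
Together with \eqref{eq:harnack}, this gives $J>1$ at $s=S$.

It suffices to show that
\[
A:=(\sigma+a)\vartheta-\phi+k\le0 .
\]
Otherwise, by (a), $A$ attains a positive maximum $A^*$ at some $(p^*,s^*)\in U\times[s_0,S]$. The derivative $A_s=(\sigma+a)\vartheta_s$ has the sign of $1-J$. Therefore $s_0<s^*<S$, and at $(p^*,s^*)$ we have $J=1$, $\vartheta_s=0$ and $J_s\ge0$. Let $(\phi^{ij})$ be the inverse of $D^2_p\phi$. At this point,
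\[
0\le\partial_\sigma\log J\le\phi^{ij}\vartheta_{ij}+\frac{m\beta}{tr},\qquad
0\ge\phi^{ij}A_{ij}\ge(\sigma+a)\phi^{ij}\vartheta_{ij}-m+m\Big(\frac{\det D^2k}\rho\Big)^{\frac1m}.
\]
Since $1/\rho=\vartheta^{n+1}/r^m$ there, we obtain
\begin{equation}\label{eq:atmax}
\big(\vartheta^{n+1}\det D^2k\big)^{\frac1m}\le r+\frac\beta t(\sigma+a)\le1+2\beta+\frac{\beta a}t .
\end{equation}
On the other hand,
\[
\partial_\sigma\frac{\phi-k+A^*}{\sigma+a}=\frac{A-A^*}{(\sigma+a)^2}\le0,
\]
and the quotient being differentiated equals $\vartheta$ at $(p^*,s^*)$. Thus
\[
\vartheta(p^*,s^*)\ge\frac{\phi(p^*,S)-k(p^*)}{a+2t},
\]
and \eqref{eq:atmax} contradicts (b).
\end{proof}

\begin{Proposition}\label{prop:bounded}
There is $e\in\cR\setminus\{0\}$ such that $\Theta(\xi,s)\le-\xi\cdot e$ for all $\xi\in\cC$ and $s>0$.
\end{Proposition}

\begin{proof}
After a shear and a translation, we may assume that $0\in\cP$ and $0\in K_1$. For $\tau\ge1$, the boundary of $K^\tau$ is the graph $x_n=u(x')$ of a convex function on an open convex set, and $\phi$ at this level is the Legendre transform of $u$. Let $D=\{u<\tau\}$. By \eqref{eq:harnack}, $K^\tau\subset\tau K^1$. Since $K^1\cap\{x_n\le1\}$ is compact, $D\subset B_{C\tau}$ and $u\ge-C\tau$. Also $u(0)\le0$, and $u=\tau$ on $\partial D$.

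By John's lemma applied to $D-D$, there is a positive quadratic form $P$ with $P\le1$ on $D$ and $\det D^2P\ge c|D|^{-2}$. The function $u-\frac\tau2P$ has an interior minimum in $D$. At this point, with $p=Du$, we have $\phi=x'\cdot Du-u=\tau P-u\le C\tau$. By \eqref{eq:speed},
\[
c\,\tau^m|D|^{-2}\le\det D^2u=1/\rho\le C .
\]
Hence $|D|\ge c\,\tau^{m/2}$.

Take $\tau=t/2$. The set $K^{t/2}$ contains the cylinder $D\times(t,Lt)$ for every $L>1$. Fixing $L$ large, independently of $t$, we find a point $x_t$ and an ellipsoid $E$ centered at $0$ such that
\[
x_t+2E\subset K^{t/2},\qquad|x_t|\le Ct,\qquad(|E|/|B_1|)^2>3^m(3t)^{n+1}.
\]
We apply Lemma \ref{lem:max} with $\beta=\frac12$, any small $s_0$, $a=t$, $U=\cP$ and $k=\xi\cdot x_t+h_E(\xi)$. For large $t$ we have $K^{t/2}\subset K_S$, so $H:=h(\xi,S)-\xi\cdot x_t\ge2h_E$. Thus $\phi(\cdot,S)-k\ge H/2\ge h_E$. Now (a) follows from Lemma \ref{lem:boundary}, and (b) follows from \eqref{eq:ellipsoid}.

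Divide \eqref{eq:maxconc} by $t$, and let $t\to\infty$ along a subsequence. We get
\[
\big(1-F(s_0)/F(s)\big)^{\frac1{n+1}}\Theta(\xi,s)\le-\xi\cdot e_{s_0}\qquad\text{for }s>s_0,
\]
where $|e_{s_0}|\le C$ with $C$ independent of $s_0$. Let $e$ be a limit point of $e_{s_0}$ as $s_0\to0$. Then $0<\Theta\le-\xi\cdot e$ on $\cC$, which also shows that $e\in\cR\setminus\{0\}$.
\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (i)}

We choose the coordinates anew, so that $e$ is a positive multiple of $e_n$. Then $\Theta$ is bounded in $\cP\times(0,\infty)$. After a change of variables $(x',x_n)\mapsto(\lambda x',\lambda^{-m}x_n)$, we may assume that
\begin{equation}\label{eq:norm}
\sup_{\cP\times(0,\infty)}\Theta=1 .
\end{equation}
Let $\varphi=\phi(\cdot,1)$. By \eqref{eq:harnack} and \eqref{eq:norm},
\[
\det D^2\varphi\ge1,\qquad|\phi(\cdot,s)-\varphi|\le|\Psi(s)| .
\]

For $p_0\in\cP$, let $l$ be the tangent affine function of $\varphi$ at $p_0$. For $H>0$, the section $U_H=\{p\in\cP:\varphi-l<H\}$ is bounded and convex. A priori, it may reach $\partial\cP$. Let $u_H$ solve
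\[
\det D^2u_H=1\quad\text{in }U_H,\qquad u_H=H\quad\text{on }\partial U_H .
\]
Then $u_H$ is smooth in $U_H$, and $0\le\varphi-l\le u_H\le H$ by comparison. Define
\[
d(p_0)=\limsup_{H\to\infty}\frac{u_H(p_0)}H\in[0,1].
\]
This number measures how far $\varphi$ is from solving $\det D^2\varphi=1$ at large scales.

\begin{Lemma}\label{lem:defect}
For all $p_0\in\cP$ and $s>0$, we have $\Theta(p_0,s)\le1-c(n)\,d(p_0)^2$.
\end{Lemma}

\begin{proof}
After a translation in $x$, we have $l=0$. We may assume that $\eps:=d(p_0)/4>0$. Choose $L=C(n)/\eps\ge2$, and then $\beta>0$, such that
\[
(1+\eps)^m\Big(\frac{L-1}{L+1}\Big)^{n+1}>\Big(1+\frac\eps2\Big)^m,\qquad\beta\Big(2+\frac{4L}\eps\Big)\le\frac\eps2 .
\]
We apply Lemma \ref{lem:max} with any small $s_0$, with $H$ large, and with
\[
U=U_H,\qquad t=\eps H/4,\qquad a=LH,\qquad k=(1+\eps)u_H-2\eps H-a .
\]
Since $\phi(\cdot,S)-k\ge(L-1)H$ and $a+2t\le(L+1)H$, condition (b) holds.

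To verify (a), we bound the upper limit of $(a+2t)\Theta-\phi+k$ at $\partial U$, uniformly in $s\in[s_0,S]$. At a point of $\partial U\cap\cP$ we have $\varphi=H$, so this limit is at most $|\Psi(s_0)|-\eps H/2$. At a point of $\partial U\cap\partial\cP$ we have $\Theta\to0$ by Lemma \ref{lem:boundary}, because $\phi(\cdot,S)$ is bounded in $U$. So the limit there is at most $|\Psi(s_0)|+H-a$. Both bounds are negative for large $H$.

Evaluate \eqref{eq:maxconc} at $p_0$, divide by $a$, and let $H\to\infty$ along a sequence with $u_H(p_0)/H\to4\eps$. Letting then $s_0\to0$, we get $\Theta(p_0,s)\le1-2\eps/L$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main} (i)]
In this proof, we regard $\phi$ and $\Theta$ as functions of $(p,\tau)$. By \eqref{eq:harnack}, $\Theta$ decreases as $\tau\to\infty$ to
\[
\omega(p)=\lim_{\tau\to\infty}\phi(p,\tau)/\tau\in[0,1],
\]
which is a convex function on $\cP$. By \eqref{eq:norm} and Lemma \ref{lem:defect}, there are points $p_j\in\cP$ with $d(p_j)<1/j$. Let $l_j$ be the tangent affine function of $\varphi$ at $p_j$. For large $H_j$ and $A_j\in SL(m)$, put
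\[
\phi_j(p,\tau)=H_j^{-1}(\phi-l_j)\big(p_j+H_j^{1/2}A_jp,\,H_j\tau\big),\qquad\varphi_j=\phi_j(\cdot,0).
\]
These functions again satisfy \eqref{eq:harnack} and $0<\partial_\tau\phi_j\le1$. For each integer $i\ge1$, let $U_{j,i}=\{\varphi_j<i\}$, and let $u_{j,i}$ solve $\det D^2u=1$ in $U_{j,i}$ with boundary value $i$. We take $H_j$ so large that
\begin{equation}\label{eq:choice}
u_{j,i}(0)\le i/j\quad\text{for all }i\ge1,\qquad|\phi_j(0,1)-\omega(p_j)|\le1/j .
\end{equation}
Every sufficiently large $H_j$ is admissible.

\medskip
{\bf Step 1: A subsequence of $\varphi_j$ converges to a quadratic form on $\R^m$.} We have $0\le\varphi_j\le u_{j,i}$, so $\operatorname{osc}u_{j,1}\to1$. By John's lemma and Lemma \ref{lem:MA} (a), (b), we can choose $A_j$ such that $B_c\subset U_{j,1}\subset B_C$. Then $U_{j,i}\subset B_{Ci}$. Along a subsequence, for every $i$, the sets $U_{j,i}$ converge to an open convex set $U_{\infty,i}$, and $u_{j,i}$ converges to the corresponding solution $u_{\infty,i}$. We may also assume that $\varphi_j\to\varphi_\infty$ locally uniformly in $\bigcup_iU_{\infty,i}$.

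Let $(a^{kl})$ be the inverse of $D^2u_{\infty,i}$. Since $\det D^2\varphi_j\ge1$, we have $a^{kl}\partial_{kl}(\varphi_j-u_{\infty,i})\ge0$. So $\varphi_\infty-u_{\infty,i}$ is a nonpositive viscosity subsolution of a linear elliptic equation with smooth coefficients, and it vanishes at $0$. By the strong maximum principle, $\varphi_\infty=u_{\infty,i}$ in $U_{\infty,i}$.

Thus $\det D^2\varphi_\infty=1$, and the sets $U_{\infty,i}$ are the sections of $\varphi_\infty$ at $0$. By Lemma \ref{lem:MA} (a), (b) after affine normalization, $U_{\infty,i}\subset(1-c(n))U_{\infty,2i}$. So these sets exhaust $\R^m$. By the J\"orgens--Calabi--Pogorelov theorem, $\varphi_\infty$ is quadratic. Composing each $A_j$ with a fixed unimodular matrix, we may assume that $\varphi_\infty=\frac12|p|^2$.

\medskip
{\bf Step 2: $\cP=\R^m$.} Otherwise, there is a unit vector $\nu$ such that the numbers $b_j=\sup_{p\in\cP}(p-p_j)\cdot\nu$ are finite. We may take $H_j$ so large that the section of height $H_j$ at $p_j$ contains a point with $(p-p_j)\cdot\nu\ge b_j/2$. Since $U_{j,1}\subset B_C$, the domain of $\varphi_j$ then does not contain $B_{3C}$. This contradicts Step 1.

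It follows that the bounded convex function $\omega$ is constant.

\medskip
{\bf Step 3: $\omega=1$.} Along a further subsequence, $\phi_j\to\phi_\infty$ locally uniformly in $\R^m\times[0,\infty)$. The function
\[
Y=\tfrac12|p|^2+\tau-\phi_\infty
\]
is nonnegative and vanishes at $\tau=0$. By \eqref{eq:choice}, $Y(0,1)=1-\omega$. From \eqref{eq:harnack} and the arithmetic-geometric mean inequality, $\Delta_p\phi_j+(n+1)\partial_\tau\phi_j\ge2n$. Hence
\[
\Delta_pY+(n+1)\partial_\tau Y\le0
\]
in the sense of distributions. The function $\zeta=(1-|p|^2)_+^3$ satisfies $\Delta\zeta\ge-C\zeta$. Therefore $I(\tau)=\int Y\zeta\ud p$ satisfies $I'\le CI$ and $I(0)=0$. So $I\equiv0$, and $\omega=1$.

\medskip
Since $\omega\le\Theta\le1$, we have $\Theta\equiv1$. The formula for $\partial_s\log\Theta$ now gives $\rho\equiv1$. Thus $\phi=\varphi+\tau$ with $\det D^2\varphi=1$ in $\R^m$, and $\varphi$ is quadratic. After a unimodular affine transformation, $K^\tau=\{x_n\ge\frac12|x'|^2-\tau\}$, which is the assertion.

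Finally, the original solution did satisfy $\inf v=0$. Indeed, if $\inf v=a>0$, then $\Psi(0)>-\infty$ for the nonlinearity $f(\cdot+a)$. The formula just proved would give $v=a$ on an open set, contradicting $f(a)>0$.
\end{proof}

\section{Solutions with bounded sublevel sets and examples}\label{sec:bounded}

We now assume that the sets $K_s$ are bounded and that $v(0)=0$. Integrals with no indicated domain are over $\Sn$. Let
\[
V(s)=|K_s|,\qquad M(s)=\int w^{-n}=n|Dv(K_s)| .
\]
Then $V'=\int w\rho$, and $M'=nfV'$ by \eqref{eq:support}. Since $v\in C^1$, we have $M(0+)=0$.

\begin{Lemma}\label{lem:mass}
The following are equivalent: $M(\infty)<\infty$; $v$ is globally Lipschitz; \eqref{eq:div} fails.
\end{Lemma}

\begin{proof}
The set $Dv(\R^n)$ lies between a nonempty open convex set and its closure. So it has finite volume if and only if it is bounded. For $s\ge1$, convexity gives $w\le C$ and $K_s\subset B_{Cs}$, and hence $V'\le Cs^{n-1}$. If $v$ is Lipschitz, then $w\ge c$ and $K_s\supset B_{cs}$, and hence $V'\ge cs^{n-1}$. The lemma follows from $M'=nfV'$.
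\end{proof}

This proves Theorem \ref{thm:main} (iii).

\subsection{The monotonicity formula}

Consider the quantity of \cite{MS,JMSTX},
\[
Q=\frac{M\,(V')^n}{V^m}=n^n\big(\partial_sV^{1/n}\big)^n\int(\partial_sh)^{-n}.
\]
It is unchanged by invertible linear maps of $\R^n$ and by reparametrizations of the levels. We also use the probability densities
\[
\mu=w^{-n}/M,\qquad\nu=w\rho/V'
\]
on $\Sn$, and the symmetric bilinear form
\[
\D(\zeta_1,\zeta_2)=\frac m{nV}\int\zeta_1\rho\int\zeta_2\rho-\int\zeta_1\operatorname{cof}(\nabla^2h+hI):(\nabla^2\zeta_2+\zeta_2I).
\]
This form is nonnegative, by the Brunn--Minkowski inequality for the bodies with support functions $h+\eps\zeta$.

The next lemma is due to \cite{JMSTX}, and to \cite{MS} for $n=2$. We include the proof because we need the exact dissipation terms.

\begin{Lemma}[\cite{MS,JMSTX}]\label{lem:Q}
We have
\begin{equation}\label{eq:Q}
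-(\log Q)'=\frac{M'}M\int\frac{(\nu-\mu)^2}\mu+\frac n{V'}\D(w,w),\qquad\partial_s\mu=\frac{M'}M(\nu-\mu).
\end{equation}
Moreover $Q\le c_n$. If $Q\equiv c_n$, then the sets $K_s$ are concentric homothetic ellipsoids.
\end{Lemma}

\begin{proof}
By \eqref{eq:support}, $\partial_sw^{-n}=nfw\rho$ and
\[
V''=\frac{m(V')^2}{nV}-\D(w,w)-f\int w^{n+2}\rho^2 .
\]
Since $\int\nu^2/\mu=M(V')^{-2}\int w^{n+2}\rho^2$, these identities give \eqref{eq:Q}. H\"older's inequality and Lemma \ref{lem:affine} (a) give $(V')^{n+2}\le c_nV^m\int w^{n+2}\rho^2$. Thus
\[
\Big(\frac MQ\Big)'\ge\frac{nfV^m}{(V')^{n+1}}\int w^{n+2}\rho^2\ge\frac{M'}{c_n}.
\]
Integrating and using $M(0+)=0$, we get $Q\le c_n$.

If $Q\equiv c_n$, then equality holds in Lemma \ref{lem:affine} (a), so $K_1$ is an ellipsoid, say $z+E$ with $E$ centered at $0$. By \eqref{eq:Q}, $\nu=\mu$ and $\mu$ is independent of $s$. The first fact and \eqref{eq:ellipsoid} show that $w(\cdot,1)$ is a multiple of $h_E$. The second shows that the same holds for every $w(\cdot,s)$. Integration in $s$ gives the last assertion.
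\end{proof}

\subsection{Proof of Theorem \ref{thm:main} (ii)}

The two terms in \eqref{eq:Q} act on different ranges of levels: the first on ranges where $M$ doubles, and the second on ranges where $V$ doubles. For general $f$ these ranges are not comparable. We use them one after the other, and connect them by the concavity in \eqref{eq:harnack}.

\begin{proof}[Proof of Theorem \ref{thm:main} (ii)]
By Lemma \ref{lem:mass}, $M(\infty)=\infty$. By Lemma \ref{lem:Q}, it suffices to show that $Q_\infty:=\lim_{s\to\infty}Q=c_n$.

\medskip
{\bf Step 1: $Q_\infty>0$.} By John's lemma, $V\int h^{-n}\ge c(n)$. So \eqref{eq:speed} gives
\[
nV=\int h\rho\ge\tau^{n+1}\int h^{-n}\ge c\,\tau^{n+1}/V .
\]
Hence $R:=V^{1/n}\ge c\,\tau^{\frac{n+1}{2n}}$. As $\frac{n+1}{2n}>\frac12$, there are $T_j\to\infty$ such that $\tau\,\partial_\tau R\ge R/2$ at $\tau=2T_j$. At these levels, by \eqref{eq:speed} again,
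\[
Q=n^n(\partial_\tau R)^n\int\Theta^{-n}\ge(n/2)^nV\int h^{-n}\ge c(n).
\]
Thus $Q_\infty>0$, and both terms in the first identity of \eqref{eq:Q} are integrable at infinity.

\medskip
{\bf Step 2: The rescaled level sets become homothetic.} For each $j$, make a linear change of variables after which $K^{2T_j}$ has volume $1$ and lies in $B_C$. This multiplies $f$ by a constant and leaves $Q$ unchanged, and \eqref{eq:Q} remains valid. All quantities with index $j$ refer to these coordinates, and we keep the original labels $s$ and $\tau$ of the levels.

Let $h_j(\cdot,t)$, $\rho_j(\cdot,t)$ and $R_j(t)$ correspond to the level $\tau=tT_j$. The functions $h_j$ and $R_j$ are nonnegative, increasing and concave in $t\in[0,2]$, by \eqref{eq:harnack} and the Brunn--Minkowski inequality. So on $[1,2]$,
\[
0\le\partial_th_j\le C,\qquad\tfrac12\le R_j\le1,\qquad\tfrac14\le R_j'\le1 .
\]
Along a subsequence, $h_j\to h_\infty$ and $R_j\to R_\infty$ uniformly for $t\in[1,2]$. By \eqref{eq:Q} and Step 1,
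\[
\int_1^2\D(\partial_th_j,\partial_th_j)\ud t\to0 .
\]
For $\zeta\in C^\infty(\Sn)$, we have
\[
\partial_t\Big(R_j^{-m}\int\zeta\rho_j\Big)=-R_j^{-m}\,\D(\zeta,\partial_th_j).
\]
Moreover $\D(\zeta,\zeta)\le C(\zeta)$, since the bodies lie in $B_C$ and so have bounded intrinsic volumes. By the Cauchy--Schwarz inequality for $\D$, the surface area measure of the limit body, divided by $R_\infty^m$, is independent of $t$. Minkowski's uniqueness theorem gives
\[
h_\infty(\theta,t)=R_\infty(t)h_E(\theta)+z(t)\cdot\theta
\]
for a convex body $E$ with $|E|=1$ and a Lipschitz curve $z$.

Fix $t_0\in(1,2)$ at which $R_\infty$ and $z$ are differentiable. Translating $E$, we may assume that $z'(t_0)=0$. Since the functions $h_j$ are concave in $t$,
\[
\partial_th_j(\cdot,t_0)\to R_\infty'(t_0)h_E\quad\text{uniformly on }\Sn,\qquad R_j'(t_0)\to R_\infty'(t_0).
\]
In particular $h_E\ge0$. By $Q\le c_n$ and Fatou's lemma, $\gamma:=\big(\int h_E^{-n}\big)^{1/n}$ is finite. As $h_E$ is Lipschitz, this forces $h_E>0$. Let $s_j=\Psi^{-1}(t_0T_j)$. We conclude that
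\begin{equation}\label{eq:limit}
Q_\infty=(n\gamma)^n,\qquad\mu_j(\cdot,s_j)\to\mu_E:=(\gamma h_E)^{-n}\quad\text{uniformly}.
\end{equation}

\medskip
{\bf Step 3: $E$ is an ellipsoid.} Since $M(\infty)=\infty$, there is an interval $I_j$ with left endpoint $s_j$ on which $M$ exactly doubles. By \eqref{eq:Q} and Step 1,
\[
\int_{I_j}\|\nu_j-\mu_j\|_{L^1}^2\ud\log M\to0 .
\]
By the second identity in \eqref{eq:Q}, $\mu_j(\cdot,s)\to\mu_E$ in $L^1$, uniformly for $s\in I_j$. Also, there are $s_j'\in I_j$ with $\nu_j(\cdot,s_j')\to\mu_E$ in $L^1$. Since $w$ decreases in $s$, we have $\mu_j(\cdot,s)\ge\frac12\mu_j(\cdot,s_j)\ge c$ on $I_j$. Hence
\[
M_j^{1/n}w_j=\mu_j^{-1/n}\to\gamma h_E\quad\text{in }L^1,\text{ uniformly on }I_j .
\]
Put $\lambda_j=\int_{s_j}^{s_j'}M_j^{-1/n}\ud s$. Integrating $w_j$ from $s_j$ to $s_j'$, we see that the support function at level $s_j'$ equals
\[
\big(R_\infty(t_0)+\gamma\lambda_j\big)h_E+z(t_0)\cdot\theta+o(1+\lambda_j)\quad\text{in }L^1 .
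\]
For support functions, convergence in $L^1$ implies uniform convergence. So, after translation and dilation to unit volume, these bodies converge to $E$. Consequently, at level $s_j'$, the measures $V_j^{-m/n}\rho_j\ud\theta$ converge weakly to $S_E$. On the other hand, at the same level,
\[
V_j^{-m/n}\rho_j=Q^{1/n}\nu_j\,\mu_j^{1/n}\to n\mu_E/h_E\quad\text{in measure},
\]
by \eqref{eq:limit}. Fatou's lemma gives $h_E\ud S_E\ge n\mu_E\ud\theta$. Both sides have total mass $n$, so they are equal. By Lemma \ref{lem:affine} (b), $E$ is an ellipsoid centered at $0$. Then $\gamma^n=n|B_1|^2$ by \eqref{eq:ellipsoid}, and \eqref{eq:limit} gives $Q_\infty=c_n$.
\end{proof}

\subsection{Examples}

\begin{proof}[Proof of Theorem \ref{thm:flex}]
Let $S>4$. For a continuous function $u:E\to[1,S]$, let $\tilde u$ be the convex solution of $\det D^2\tilde u=f(u)$ in $E$ with $\tilde u=0$ on $\partial E$. The map
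\[
u\mapsto S+(S-1)\,\tilde u/|\min\tilde u|
\]
sends $C(E;[1,S])$ into itself. Since $f$ is bounded between positive constants on $[1,S]$, this map is continuous and compact, by Lemma \ref{lem:MA} (a), (b) and stability. By Schauder's theorem it has a fixed point $v_S$, which satisfies
\[
\det D^2v_S=\lambda f(v_S)\quad\text{in }E,\qquad v_S=S\quad\text{on }\partial E,\qquad\min v_S=1
\]
for some $\lambda>0$. By Lemma \ref{lem:MA} (c), $v_S$ is strictly convex and $C^{2,\alpha}$ in the interior. We use the notation $K_s,h,w,V,M$ for $v_S$. The constants below do not depend on $S$.

After an affine change of variables, $\lambda=1$ and $v_S(0)=1$. By Lemma \ref{lem:MA} (a), $|K_2|\le C$, so after a further unimodular change, $K_2\subset B_C$. The set $K_S$ is an affine image of $E$. For $2\le s<S$, convexity gives $K_s\subset B_{Cs}$ and $w\le C$, and hence $V'\le Cs^{n-1}$. Therefore
\[
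M(s')-M(s)\le C\eps(s)\quad\text{for }2\le s\le s'<S,\qquad\text{where }\eps(s)=\int_s^\infty t^{n-1}f(t)\ud t .
\]
As $M(2)\le C$, it follows that $M\le C$. Lemma \ref{lem:MA} (b) then gives
\begin{equation}\label{eq:balls}
B_{cs}\subset K_s\subset B_{Cs}\quad\text{for }2\le s\le S .
\end{equation}

Since $w$ is bounded and decreasing in $s$,
\[
\|w(\cdot,s)-w(\cdot,s')\|_{L^1}\le C\big(M(s')-M(s)\big)\le C\eps(s).
\]
For $4\le s\le S$, we integrate this estimate to compare both $h(\cdot,s)/s$ and $h(\cdot,S)/S$ with $w(\cdot,\sqrt s)$. This yields
\begin{equation}\label{eq:shape}
\Big\|\frac{h(\cdot,s)}s-\frac{h(\cdot,S)}S\Big\|_{L^1}\le C\eps(\sqrt s)+\frac C{\sqrt s}.
\end{equation}

By \eqref{eq:balls}, along a sequence $S\to\infty$, the sets $S^{-1}K_S$ converge to an invertible affine image $E'$ of $E$, and $v_S$ converges locally uniformly to an Aleksandrov solution $v\ge1$ of $\det D^2v=f(v)$ in $\R^n$. Its graph contains no line, so $v\in C^2$ by Lemma \ref{lem:MA} (c). Passing to the limit in \eqref{eq:shape} and then letting $s\to\infty$, we conclude that $s^{-1}\{v\le s\}\to E'$.
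\end{proof}

\end{document}
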